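\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
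\newcommand{\cM}{\mathcal{M}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Smooth energy correlations and ac-conductivity for magnetic
Schr\"odinger operators with Gaussian random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger operator on $\mathrm{L}^2(\R^d)$, $d\ge1$, with
a constant magnetic field and a homogeneous Gaussian random potential whose
spectral density decays no faster than some power. The exponential covariance
function is an example. We prove that the disorder average of any product of
resolvents has infinitely differentiable boundary values on the real axis, as
long as no retarded energy equals an advanced one. There is no condition on
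the strength of the disorder, on the energy regime or on the spectral type.
It follows that all moments of the integral kernels of the spectral
projections have smooth densities at pairwise distinct energies, and that the
Kubo--Greenwood conductivity at zero temperature is a finite and smooth
function of the Fermi energy and of the frequency, at every non-zero
frequency.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $H$ be the random Schr\"odinger operator of an electron in an amorphous
solid, and let $p(E;x,y)$ be the integral kernel of its spectral projection
onto energies below $E$. Most quantities of physical interest are disorder
averages of products of such kernels. One factor gives the integrated density
of states, two factors give the electrical conductivity, and more factors
appear in non-linear response. In physics these averages are written in terms
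of $\delta(E-H)(x,y)$ and are treated as ordinary smooth functions. For
Gaussian random potentials, Broderix, Leschke and M\"uller \cite{BLM}
justified the spatial half of this practice. They showed that $p(E;x,y)$
exists and is continuous in $x$ and $y$, although $H$ is not bounded from
below. This paper is about the other half, the dependence on the energies.

For one energy a good deal is known. The integrated density of states of a
Gaussian potential with a non-negative covariance function is locally
Lipschitz continuous \cite{FHLM,HLMW}. For other multi-dimensional models,
higher regularity has been proven at strong disorder or in the region of
localization, see \cite{CFS,DKM,DFS} and the references there.

For two or more energies there is an additional obstacle. Raising the
potential moves all energy levels in the same direction, so it gives no
control over their differences. Accordingly, the ac-conductivity was
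introduced by Klein, Lenoble and M\"uller \cite{KLM}, see also \cite{KM}, as
a \emph{measure} in the frequency, which was not known to have a density.
Bellissard and Hislop \cite{BH} name the existence of a smooth density for the
underlying current-current correlation measure as one of the main problems of
transport theory. For the Anderson model on the lattice with an analytic
single-site density they proved analyticity of all correlation functions at
energies whose mutual distances exceed a constant multiple of the hopping
strength, see also \cite{KKN}. This rests on an expansion in the kinetic
energy, which is not available in the continuum. The behaviour at coinciding
energies in the region of localization was studied in \cite{CGH}.

We prove the existence of smooth densities at all distinct energies for a
class of Gaussian potentials on $\R^d$, in every dimension and at every
strength of the disorder and of the magnetic field. Theorem~\ref{main} states
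that averaged products of resolvents have smooth boundary values unless a
retarded and an advanced energy coincide. Corollary~\ref{kernels} is the
consequence for the kernels of \cite{BLM}, and Corollary~\ref{conductivity}
the consequence for the ac-conductivity. None of these quantities can
therefore be singular at a mobility edge, at a Landau level or at the
cyclotron frequency.

The proof has two parts. First we show that the fine structure of a typical
realization allows one to measure energy by a multiplication operator: there
is a local potential which has prescribed signs on the solutions of the
Schr\"odinger equation at finitely many prescribed energies
(Lemma~\ref{sensor}). Then we shift the Gaussian field by an imaginary
multiple of these potentials. The shift produces a complex weight whose size
is exponential in the volume. We remove it by a similarity transformation on
the $\mathrm{L}^2$-space of the disorder and show that enough dissipation
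survives.

Several ingredients have a history. Complex shifts of the random variables
are used in \cite{CFS,BH}. The passage from a positive commutator to
resolvent bounds by a complex deformation goes back to \cite{AC,Mou}.
Commutator methods on the Fock space of a Gaussian potential were developed by
Duerinckx and Shirley \cite{DS} for weak disorder. Klopp \cite{Klo} showed
that localized eigenvalues of lattice models can be decorrelated by comparing
the densities of their eigenfunctions. We also use a counting argument from
\cite{BeHa} and the classical fact that the Hilbert transform has a rank-one
commutator with the position operator \cite{Put}.

Section~\ref{results} states the results. The proofs occupy
Sections~\ref{sensorproof} to~\ref{corproof}.

\section{Results and Comments}\label{results}

\subsection{Basic notation and definitions}

We write $\Lambda_\ell(x)$ for the open cube with edge length $\ell$ and
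centre $x$. For $k\in\Z^d$ we put $\Gamma_k:=\Lambda_1(k)$ and
$\Gamma_k^+:=\Lambda_3(k)$. Further, $\one_\Lambda$ is the indicator function
of $\Lambda$, $\|\cdot\|_\Lambda$ is the norm of $\mathrm{L}^2(\Lambda)$, and
$\langle x\rangle:=(1+|x|^2)^{1/2}$. Scalar products are linear in the second
entry. For a bounded operator $B$ on $\mathrm{L}^2(\R^d)$ let $\tn{B}$ be the
norm on $\ell^2(\Z^d)$ of the matrix with entries
$\|\one_{\Gamma_k}B\one_{\Gamma_l}\|$. One has $\|B\|\le\tn{B}$, with equality
for multiplication operators and for operators of rank one.

\begin{definition}
A vector potential $A$ has property
\begin{itemize}
\item[(C)] if $A(x)=\frac12\mathsf{B}x$ with a real skew-symmetric
$d\times d$-matrix $\mathsf{B}$, which may be zero.
\end{itemize}
A random scalar potential $V$ has property
\begin{itemize}
\item[(G)] if it is a homogeneous Gaussian random field on $\R^d$ with zero
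mean and a continuous covariance function $\mathcal{C}(x):=\E[V(x)V(0)]$;
\item[(R)] if, in addition, there are $a,c>0$ and $n_0\in\mathbb{N}$ such that
$\int\dd x\,\langle x\rangle^a|\mathcal{C}(x)|<\infty$ and such that the
spectral density $S(p):=\int\dd x\,\e^{-\ii p\cdot x}\mathcal{C}(x)$ obeys
\begin{equation}\label{R}
\int\dd p\,\langle p\rangle^aS(p)<\infty,\qquad
S(p)\ge c\,\langle p\rangle^{-n_0}\quad\text{for all }p\in\R^d .
\end{equation}
\end{itemize}
\end{definition}

\begin{remarks}\label{basic}
\begin{enumerate}
\item Property (R) holds for
$\mathcal{C}(x)=\mathcal{C}(0)\,\e^{-|x|/\lambda}$ with arbitrary
$\mathcal{C}(0),\lambda>0$. More generally it holds for the Mat\'ern family
$S(p)=c\,\langle\lambda p\rangle^{-r}$, $r>d$, which contains fields with any
prescribed finite number of derivatives. The covariance function may change
sign.
\item We may and do assume $a\le1$ and $n_0\ge d$, and we put $\alpha:=a/8$.
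The following standard consequence of the entropy bound and of Gaussian
concentration \cite{Lif} will be used. A homogeneous centred Gaussian field
$V'$ whose spectral density obeys
$\int\dd p\,\langle p\rangle^{a/2}S'(p)\le b^2$ has a version with
\begin{equation}\label{tail}
\Prob\bigl[\|V'\|_{C^\alpha(\Gamma_k^+)}>bt\bigr]\le C\e^{-ct^2},\qquad t>0,
\end{equation}
where $c,C>0$ depend only on $a$ and $d$.
\end{enumerate}
\end{remarks}

Throughout the paper $A$ has property (C) and $V$ has properties (G) and (R).
We set
\[
H_0:=\tfrac12(\ii\nabla+A)^2,\qquad H:=H_0+V,\qquad G(z):=(H-z)^{-1},\qquad
P_I:=\one_I(H).
\]
We need the following facts from \cite{BLM}.

\begin{proposition}\label{blm}
If $v$ is a continuous real function of at most linear growth, then $H_0+v$
is essentially self-adjoint on $C_0^\infty(\R^d)$. This applies to almost
every realization of $V$. Almost surely, $P_I$ has a continuous integral
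kernel $p_I$ for every Borel set $I$ which is bounded from above. If $J$ is a
bounded interval, then $\pi_x:=p_J(\cdot,x)$ lies in the range of $P_J$,
depends continuously on $x$, and
\[
p_I(x,y)=\langle\pi_x,P_I\pi_y\rangle\quad(I\subseteq J),\qquad
\|\pi_x\|^2=p_J(x,x)\le\e^{\sup J}k_1(x,x).
\]
Here $k_1$ is the Feynman--Kac--It\^o kernel of $\e^{-H}$.
\end{proposition}

By Jensen's inequality in the Brownian-bridge formula for $k_1$, all moments
of $\|\pi_x\|$ are finite. They do not depend on $x$.

\subsection{Boundary values of averaged products of resolvents}

For $n\in\mathbb{N}$ and $\eps\in\{-1,1\}^n$ let
\[
\mathcal{O}_\eps:=\{E\in\R^n: E_i\ne E_j\text{ whenever }\eps_i\ne\eps_j\}.
\]

\begin{theorem}\label{main}
Let $A$ have property \textup{(C)} and let $V$ have properties \textup{(G)} and
\textup{(R)}. Let $B_1,\dots,B_{n-1}$ be non-random operators with
$\tn{B_j}<\infty$, and define, as a weak integral,
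\[
\cF(z):=\E\bigl[G(z_1)B_1G(z_2)\cdots B_{n-1}G(z_n)\bigr],\qquad
z\in(\mathbb{C}\setminus\R)^n .
\]
Then, for every $\eps\in\{-1,1\}^n$,
\begin{enumerate}
\item the function $E\mapsto\cF(E+\ii\eta\eps)$ and all its derivatives
converge in operator norm as $\eta\downarrow0$, locally uniformly on
$\mathcal{O}_\eps$;
\item for every compact $\cK\subset\mathcal{O}_\eps$ and every
$l\in\mathbb{N}$, the $C^l(\cK)$-norm of the limit is at most
$C\prod_j\tn{B_j}$, where $C$ does not depend on $B_1,\dots,B_{n-1}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The theorem is proven in Section~\ref{mainproof}.
\item Coinciding retarded and advanced energies have to be excluded. Indeed,
$\E[G(E+\ii\eta)G(E-\ii\eta)]=\eta^{-1}\im\E[G(E+\ii\eta)]$ diverges wherever
the density of states is positive.
\end{enumerate}
\end{remarks}

The different energies are told apart by the following objects.

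\begin{definition}\label{sensordef}
Let $E\in\mathcal{O}_\eps$, $m\ge1$, $k\in\Z^d$ and $\kappa:=3^{-d}/8$. Let
$v$ be a real continuous function on the closure of $\Gamma_k^+$. A real
function $W\in C_0^\infty(\Gamma_k^+)$ is an \emph{$m$-sensor} for $v$ at $k$
if $\|v\|_\infty\le m$, $\|W\|_{C^{2n_0}}\le m$ and
\begin{equation}\label{sensorineq}
\eps_j\int\dd x\,W|\psi|^2\ge\|\psi\|^2_{\Gamma_k}
-\kappa\|\psi\|^2_{\Gamma_k^+}-m\|(H_0+v-E_j)\psi\|^2_{\Gamma_k^+}
\end{equation}
for all $j\in\{1,\dots,n\}$ and all $\psi$ in the Sobolev space
$\mathrm{H}^2(\Gamma_k^+)$.
\end{definition}

\begin{lemma}\label{sensor}
Let $\cK\subset\mathcal{O}_\eps$ be compact. There is $c>0$ such that for all
sufficiently large $m$, all $E\in\cK$ and all $k\in\Z^d$, the potential $V$
has an $m$-sensor at $k$ with probability at least $1-\exp(-m^c)$.
\end{lemma}

\begin{remarks}
\begin{enumerate}
\item The lemma is proven in Section~\ref{sensorproof}.
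\item Without a magnetic field, $v=0$ has no sensor for two positive energies
with opposite signs, because all plane waves have the same density. The lower
bound in \eqref{R} supplies the fine structure which makes the lemma true. Our
proof does not cover spectral densities that decay faster than every power,
such as that of $\mathcal{C}(x)=\e^{-|x|^2}$.
\end{enumerate}
\end{remarks}

\subsection{Applications to spectral kernels and to the conductivity}

\begin{corollary}\label{kernels}
Let $x_1,y_1,\dots,x_n,y_n\in\R^d$. The locally finite complex measure on
$\R^n$ determined by
\[
I_1\times\dots\times I_n\mapsto
\E\bigl[p_{I_1}(x_1,y_1)\cdots p_{I_n}(x_n,y_n)\bigr]
\]
has a $C^\infty$-density on the set of pairwise distinct energies. In
particular, the integrated density of states
$E\mapsto\E[p_{]-\infty,E[}(0,0)]$ belongs to $C^\infty(\R)$.
\end{corollary}

To define the conductivity we recall the Hilbert space of random integral
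kernels $T$ which are covariant under magnetic translations and have a finite
Hilbert--Schmidt norm per volume,
\begin{equation}\label{HS}
\|T\|_\HS^2:=\E\int\dd x\,|T(x,0)|^2=\E\int\dd y\,|T(0,y)|^2 ,
\end{equation}
see \cite[Sect.~3]{BGKS}. Uniformly bounded covariant operators act on this
space from the left and from the right. The two actions commute and are
bounded by the operator norm. Let $\mathsf{v}:=-(\ii\partial_1+A_1)$ be the
velocity in the first direction. We shall see in Section~\ref{corproof} that
$\|\mathsf{v}P_J\|_\HS<\infty$ for bounded $J$. Hence
\[
\cM(I\times I'):=\|P_I\,\mathsf{v}\,P_{I'}\|_\HS^2
\]
defines a locally finite positive measure on $\R^2$, the
\emph{current-current correlation measure}. The \emph{conductivity measure}
\cite{KLM,KM} at zero temperature and Fermi energy $E_F$ is given on
$]0,\infty[$ by the Kubo--Greenwood formula
\[
\Sigma_{E_F}(I):=\pi\int_{E'\le E_F<E}\cM(\dd E,\dd E')\,
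\frac{\one_I(E-E')}{E-E'} .
\]

\begin{corollary}\label{conductivity}
The measure $\cM$ has a $C^\infty$-density $\mathsf{m}$ on $\{E\ne E'\}$. For
every $E_F\in\R$ the measure $\Sigma_{E_F}$ is absolutely continuous on
$]0,\infty[$, and its density, the ac-conductivity
\begin{equation}\label{kubo}
\sigma_{\mathrm{ac}}(E_F,\nu)
=\frac\pi\nu\int_{E_F-\nu}^{E_F}\dd E\;\mathsf{m}(E+\nu,E),
\end{equation}
belongs to $C^\infty(\R\times\,]0,\infty[)$.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Both corollaries are proven in Section~\ref{corproof}.
\item For $d=2$, $\mathsf{B}\ne0$ and $V=0$, the measure $\Sigma_{E_F}$ is
concentrated at the cyclotron frequency. Arbitrarily weak disorder with
property (R) turns this line into a smooth function.
\item The conductivity measure at positive temperature is also the image under
$(E,E')\mapsto E-E'$ of a weighted version of $\cM$. So it has no singular
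part at non-zero frequencies either. We make no statement about the limit
$\nu\downarrow0$.
\end{enumerate}
\end{remarks}

In Sections~\ref{sensorproof} and~\ref{mainproof} we fix $n$, $\eps$, a compact
set $\cK\subset\mathcal{O}_\eps$ and a point $E\in\cK$. Positive constants $c$
and $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend
on $d$, $A$, the law of $V$, $n$ and $\cK$. We write $D:=\nabla-\ii A$, so that
$H_0=-\frac12D^2$.

\section{Proof of Lemma \ref{sensor}}\label{sensorproof}

The main step is to imitate multiplication by the energy.

\begin{lemma}\label{multiplier}
For all sufficiently small $\delta>0$ the following holds with probability at
least $1-\exp(-\delta^{-c})$. For every real $w\in C_0^\infty(\Lambda_2(0))$
there is a real $w'\in C_0^\infty(\R^d)$, supported within distance $\delta$
of $\supp w$, such that $\|w'\|_{C^{2n_0}}\le\delta^{-C}\|w\|_{C^1}$ and
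\begin{equation}\label{multineq}
\Bigl|\int\dd x\,(w'-E_jw)|\psi|^2\Bigr|\le\|w\|_{C^1}
\Bigl(\delta\|\psi\|^2_{\Gamma_0^+}
+\delta^{-C}\|(H-E_j)\psi\|^2_{\Gamma_0^+}\Bigr)
\end{equation}
for all $j$ and all $\psi\in\mathrm{H}^2(\Gamma_0^+)$.
\end{lemma}

\begin{proof}
Put $\varrho:=\delta^{4/\alpha}$ and $r:=\varrho^2$, and let $\Ball$ be the
open unit ball. By \eqref{tail} we may discard the event
$\|V\|_{C^\alpha(\Gamma_0^+)}>1/\delta$. In the first three steps we fix a
point $x_0\in\delta\varrho\Z^d\cap\Lambda_2(0)$.

\emph{Step 1. Splitting off small bumps.}
Choose a real radial $\varphi\in C_0^\infty(\Ball)$ with
$\|\Delta\varphi\|_\Ball=1$. Let $Y:=2r\Z^d\cap\frac\varrho2\Ball$, so that
$\#Y\asymp\varrho^{-d}$. For $b\in\R^Y$ set
\[
g_b:=r^4\sum_{y\in Y}b_y\,\varphi\bigl((\cdot-y)/r\bigr),\qquad
U_b:=\Delta^2g_b .
\]
The summands have disjoint supports in $\varrho\Ball$. Therefore
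\begin{equation}\label{bumps}
\|\nabla^lg_b\|_\Ball\lesssim r^{4-l+d/2}|b|,\qquad
\int\Delta g_{b'}\,\partial_i\partial_lg_b
=\frac{\delta_{il}}d\,r^{4+d}\,b\cdot b' .
\end{equation}
By \eqref{R}, the Cameron--Martin norm of $V$ is dominated by a Sobolev norm.
So the function $x\mapsto(2\delta^2)^{-1}U_b((x-x_0)/\delta)$ has
Cameron--Martin norm at most $r^{-C}|b|$. Let $\lambda$ be a sufficiently high
fixed power of $r$, with $\lambda\le r^{2d+5}$. We can then realize $V$ as
\[
V(x)=V_0(x)+(2\delta^2)^{-1}U_b\bigl((x-x_0)/\delta\bigr),\qquad
b=\lambda\beta,
\]
where $\beta$ is a standard Gaussian vector in $\R^Y$, independent of the
Gaussian field $V_0$.

We pass to the variable $(x-x_0)/\delta\in\Ball$ and to the gauge in which $A$
vanishes at $x_0$. This does not affect $|\psi|^2$. The operator
$2\delta^2(H-E_j)$ becomes $\mathcal{L}_j+U_b$, where
\[
\mathcal{L}_j=-D^2+Q_j,\qquad
Q_j=2\delta^2\bigl(V_0(x_0+\delta\,\cdot)-E_j\bigr),
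\]
and $D$ now contains a linear vector potential of size $O(\delta^2)$. If
$|\beta|^2\le2\#Y$, then $\|Q_j\|_{C^\alpha(\Ball)}\lesssim\delta$. In that
case the Dirichlet inverses of $\mathcal{L}_j$ and $\mathcal{L}_j+U_b$ are
uniformly bounded from $\mathrm{H}^{-1}(\Ball)$ to $\mathrm{H}^1_0(\Ball)$.
Moreover, the interior Schauder estimate \cite{GT} gives
$\|\psi\|_{C^{2,\alpha}(\Ball/2)}\lesssim\|\psi\|_\Ball$ whenever
$\mathcal{L}_j\psi=0$.

\emph{Step 2. The response to the bumps.}
We drop the index $j$. Let $\mathcal{L}\psi=0$ and $\|\psi\|_\Ball\lesssim1$.
We claim that for arbitrary $b,b'\in\R^Y$
\begin{multline}\label{response}
\re\langle U_{b'}\psi,\mathcal{L}^{-1}U_b\psi\rangle
=-\int\bigl(U_{b'}\Delta g_b+\nabla\cdot(U_{b'}\nabla g_b)\bigr)|\psi|^2\\
-r^{4+d}\Bigl(\frac4d\,(b\cdot b')\,Q(0)|\psi(0)|^2
+O\bigl(\varrho^\alpha|b||b'|\bigr)\Bigr).
\end{multline}
To see this, put $\Phi_b:=-(\Delta g_b)\psi+2\nabla g_b\cdot D\psi
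\in\mathrm{H}_0^1(\Ball)$. The commutators $[D_i,D_l]$ are constants, and the
product rule gives $U_b\psi=\mathcal{L}\Phi_b+R_b$ in the sense of
distributions, with
\[
R_b=4\sum_{i,l}(\partial_i\partial_lg_b)D_iD_l\psi
+2\psi\,\nabla g_b\cdot\nabla Q
+4\sum_{i,l}(\partial_lg_b)[D_i,D_l]D_i\psi .
\]
Hence
\begin{equation}\label{three}
\langle U_{b'}\psi,\mathcal{L}^{-1}U_b\psi\rangle
=\langle U_{b'}\psi,\Phi_b\rangle+\langle\Phi_{b'},R_b\rangle
+\langle R_{b'},\mathcal{L}^{-1}R_b\rangle .
\end{equation}
Since $2\re(\psi^*D\psi)=\nabla|\psi|^2$, the real part of the first term
equals the first term on the right-hand side of \eqref{response}.

In $R_b$ we replace $Q$ by $Q-Q(0)$, which is $O(\varrho^\alpha)$ on
$\varrho\Ball$, and integrate by parts. For $\phi\in\mathrm{H}_0^1(\Ball)$ this
yields
\begin{equation}\label{Rb}
\Bigl|\Bigl\langle\phi,R_b-4\sum_{i,l}(\partial_i\partial_lg_b)D_iD_l\psi
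\Bigr\rangle\Bigr|\lesssim\varrho^\alpha r^{2+d/2}|b|\,
\bigl(\|\phi\|_{\varrho\Ball}+r\|\nabla\phi\|_\Ball\bigr).
\end{equation}
In every dimension one has
$\|\phi\|_{\varrho\Ball}\lesssim\varrho^{1/2}\|\nabla\phi\|_\Ball$. Thus
$\|R_b\|_{\mathrm{H}^{-1}}\lesssim\varrho^{1/2}r^{2+d/2}|b|$, and the third term
in \eqref{three} is part of the error in \eqref{response}. For the second term
we use \eqref{Rb} with
$\|\Phi_{b'}\|+r\|\nabla\Phi_{b'}\|\lesssim r^{2+d/2}|b'|$, and we replace
$\psi^*D_iD_l\psi$ by its value at the origin. Up to the same error we obtain
\[
-4\sum_{i,l}\psi^*(0)\,(D_iD_l\psi)(0)\int\Delta g_{b'}\,
\partial_i\partial_lg_b .
\]
Now \eqref{bumps} and $D^2\psi=Q\psi$ give \eqref{response}.

\emph{Step 3. Removing the unperturbed densities.}
Let $l:=\lceil(\log r)^2\rceil$. We first follow \cite{BeHa} and consider the
balls with radii $1-i/(2l)$, $0\le i\le l$. By Caccioppoli's inequality, the
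$\mathrm{H}^1$-norm of a solution of $\mathcal{L}_j\psi=0$ on one of these
balls is at most $Cl$ times its $\mathrm{L}^2$-norm on the preceding ball. So
the $\mathrm{L}^2$-norm drops by a factor $2$ if $\psi$ is orthogonal to the
first $Cl^d$ Neumann eigenfunctions of the smaller ball. It follows that the
space of solutions in $\mathrm{L}^2(\Ball)$ contains a subspace
$\mathcal{N}_j$ of dimension at most $Cl^{d+1}$ such that
$\|\psi\|_{\Ball/2}\le2^{-l}\|\psi\|_\Ball$ for all solutions
$\psi\perp\mathcal{N}_j$.

Let $\Pi$ be the orthogonal projection in $\R^Y$ onto those $b'$ for which
$\langle\psi_1,U_{b'}\psi_2\rangle=0$ for all $\psi_1,\psi_2\in\mathcal{N}_j$
and all $j$. It depends only on $V_0$, and its rank is at least
$\#Y-Cl^{2d+2}\ge\#Y/2$. Since $\beta$ is independent of $V_0$, we have
\[
\#Y/4\le|\Pi\beta|^2\le|\beta|^2\le2\#Y
\]
outside an event of probability $2\e^{-c\#Y}$. We choose $b':=\Pi\beta$. Then
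$\Theta:=r^{4+d}\,b\cdot b'=\lambda r^{4+d}|\Pi\beta|^2$ is comparable to
$r^{4+d}|b||b'|$.

Let $(\mathcal{L}_j+U_b)\psi=0$ and $\|\psi\|_\Ball=1$. The function
$\psi^0:=\psi+\mathcal{L}_j^{-1}U_b\psi$ solves $\mathcal{L}_j\psi^0=0$, and
\[
\int U_{b'}|\psi|^2=\int U_{b'}|\psi^0|^2
-2\re\langle U_{b'}\psi^0,\mathcal{L}_j^{-1}U_b\psi^0\rangle
+O\bigl(|b'||b|^2\bigr).
\]
The first term on the right is $O(2^{-l}|b'|)$ by the choice of $b'$. Both
$2^{-l}|b'|$ and $|b'||b|^2$ are $O(\varrho\Theta)$. Therefore
\eqref{response} shows that the function
\[
W^0:=U_{b'}-2U_{b'}\Delta g_b-2\nabla\cdot(U_{b'}\nabla g_b),
\]
which does not depend on $j$, obeys
\[
\int W^0|\psi|^2=\frac{16}d\,\delta^2\,\Theta\,\bigl(V_0(x_0)-E_j\bigr)
|\psi^0(0)|^2+O(\varrho^\alpha\Theta).
\]
Take $0\le\chi\in C_0^\infty(\R^d)$ with $\sum_{k\in\Z^d}\chi(\cdot-k)=1$, and
put $\chi_\varrho:=\varrho^{-d}\chi(\cdot/\varrho)$. Then
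$|\psi^0(0)|^2=\int\chi_\varrho|\psi|^2+O(\varrho)$. Define
\[
W_{x_0}:=V_0(x_0)\chi_\varrho-\frac{d}{16\,\delta^2\Theta}\,W^0 .
\]
Its $C^{2n_0}$-norm is at most $\delta^{-C}$. Since $\varrho^\alpha=\delta^4$
and $|V_0(x_0)|\lesssim1/\delta$, we have proven
\begin{equation}\label{point}
\Bigl|\int(W_{x_0}-E_j\chi_\varrho)|\psi|^2\Bigr|\lesssim
\delta^2\|\psi\|_\Ball^2+\delta^{-C}\|(\mathcal{L}_j+U_b)\psi\|_\Ball^2
\end{equation}
for exact solutions. A general $\psi\in\mathrm{H}^2(\Ball)$ differs from an
exact solution by the Dirichlet inverse applied to $(\mathcal{L}_j+U_b)\psi$.
So \eqref{point} extends to all such $\psi$ by the Cauchy--Schwarz inequality.

\emph{Step 4. Patching.}
The existence of a function $W_{x_0}$ with these properties is a statement
about $V$ alone. By a union bound it holds for all of the at most
$\delta^{-C}$ points $x_0$ with the asserted probability. In the original
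variables we set
\[
w'(x):=\varrho^d\sum_{x_0}w(x_0)\,W_{x_0}\bigl((x-x_0)/\delta\bigr).
\]
Every point lies in at most $C\varrho^{-d}$ of the balls $x_0+\delta\Ball$, and
$\sum_{x_0}w(x_0)\chi((x-x_0)/(\delta\varrho))$ differs from $w(x)$ by
$O(\delta\varrho\|w\|_{C^1})$. Summing \eqref{point} over $x_0$ gives
\eqref{multineq}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sensor}]
There is a real polynomial $\sum_{i=0}^{n-1}a_it^i$ with
$\eps_j\sum_ia_iE_j^i\ge1$ for all $j$. By compactness, its coefficients can be
chosen bounded uniformly in $E\in\cK$. Fix
$w_0\in C_0^\infty(\Lambda_{3/2}(0))$ with $w_0\ge\one_{\Gamma_0}$. Given a
small $\delta$, define $w_i:=w_{i-1}'$ for $1\le i\le n-1$ by
Lemma~\ref{multiplier}. In the $i$-th application we use as the small
parameter a fixed power $\delta_i$ of $\delta$, so high that
$\delta_i\|w_{i-1}\|_{C^1}\lesssim\delta$. Then
\[
\Bigl|\int\dd x\,(w_i-E_j^iw_0)|\psi|^2\Bigr|\lesssim
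\delta\|\psi\|^2_{\Gamma_0^+}+\delta^{-C}\|(H-E_j)\psi\|^2_{\Gamma_0^+}.
\]
Together with \eqref{tail} this shows that $W:=\sum_ia_iw_i$ is a
$\delta^{-C}$-sensor at $0$ with probability at least
$1-\exp(-\delta^{-c})$. Other cubes are reached by magnetic translations.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

The construction depends on a large parameter $q$. We put
\begin{equation}\label{parameters}
L:=q^8,\qquad M:=L^{d/2},\qquad N:=M^2,\qquad R:=N^3 .
\end{equation}
A quantity is called \emph{polynomial} if it is $O(q^C)$, and
\emph{negligible} if it is $O(\exp(-q^c))$. No constant depends on $q$. We
shall approximate $\cF$, with an error of order $\e^{-cN^2}$, by a function
which is holomorphic and bounded by $\e^{CN}$ within distance $\e^{-CN}$ of
$E$.

\subsection{A commutator in one Gaussian variable}

Let $\gamma$ be the standard Gaussian density and let $s$ be the coordinate
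in $\mathrm{L}^2(\gamma)$. The first Hermite polynomials are $e_0=1$, $e_1=s$
and $e_2=(s^2-1)/\sqrt2$. Put
\[
F_0:=1-|e_0\rangle\langle e_0|+(\sqrt2-1)|e_1\rangle\langle e_1| .
\]
Note that $\|\phi-\langle e_0,\phi\rangle e_0\|\le\|F_0\phi\|\le\sqrt2\|\phi\|$.

\begin{lemma}\label{oned}
There are an operator $X$ on $\mathrm{L}^2(\gamma)$ and operators
$F_1,F_2,F_3:\mathrm{L}^2(\gamma)\to\ell^2$ such that $X$, $[s,X]$ and the
$F_i$ have norms at most $\e^N$, such that $Xe_0=\ii e_1$ and $X^*e_0=0$, and
\begin{equation}\label{comm}
1+\ii[s,\re X]=F_0^2
-\frac{|e_0\rangle\langle e_2|+|e_2\rangle\langle e_0|}{\sqrt2}
+\frac N{q^2}\bigl(F_1^*F_1-F_2^*F_2+F_3^*F_3\bigr).
\end{equation}
For $i=1,2,3$ the vector $F_i\phi$ depends only on the restriction of $\phi$
to $[-M,M]$, and
\begin{gather}
\|F_i(s\phi)\|\le2M\|F_i\phi\|,\label{shift}\\
|\langle e_2,\phi\rangle|\le\|F_1\phi\|+CN^{-1}\|\phi\|,\qquad
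\|F_2\phi\|\lesssim M^{-1}\|F_0\phi\|+N^{-1}\|\phi\|.\label{F12}
\end{gather}
\end{lemma}

\begin{proof}
The map $s\mapsto t:=s/(1+s^2/4N)$ is a diffeomorphism of $[-M,M]$ onto
$[-t_0,t_0]$, where $t_0=4M/5$, and
\begin{equation}\label{jouk}
\frac{s-s'}{t-t'}=\Bigl(1+\frac{s^2}{4N}\Bigr)\Bigl(1+\frac{s'^2}{4N}\Bigr)
\sum_{l=0}^\infty\Bigl(\frac{ss'}{4N}\Bigr)^l .
\end{equation}
For a real H\"older continuous function $\rho$ with support in $[-t_0,t_0]$
define
\begin{align*}
\langle\phi,X_\rho\phi'\rangle&:=-\ii\;\mathrm{p.v.}\!\iint\dd t\,\dd t'\,
\frac{\rho(t)\rho(t')}{t-t'}\,\phi^*(s)\,\phi'(s'),\\
(F_\rho\phi)_l&:=\int\dd t\,\rho(t)\Bigl(1+\frac{s^2}{4N}\Bigr)
\Bigl(\frac s{2M}\Bigr)^l\phi(s),\qquad l\ge0 .
\end{align*}
The Hilbert transform is bounded on $\mathrm{L}^2(\R)$. So $X_\rho$ is
self-adjoint, and $\|X_\rho\|+\|F_\rho\|^2\lesssim M\|\rho\|_\infty^2\e^{N/2}$.
Equation \eqref{jouk} gives $\ii[s,X_\rho]=F_\rho^*F_\rho$, and \eqref{shift}
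for $F_\rho$ is clear. In terms of the Cauchy transform
$\tilde\rho(z):=\int\dd t\,\rho(t)/(t-z)$, Plemelj's formula gives
\begin{equation}\label{vac}
\langle\phi,X_\rho e_0\rangle=\frac\ii{2\pi}\int_{-t_0}^{t_0}\dd t\,
\phi^*(s)\,\im\bigl[\tilde\rho(t+\ii0)^2\bigr].
\end{equation}

Let $\rho_1(t):=2^{-1/2}\frac{\dd^2}{\dd t^2}[\gamma(t)\vartheta(t/\sqrt M)]$.
Here and below, $\vartheta$ is a smooth even function with values in $[0,1]$
which equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let
$\rho_2(t):=t\rho_1(t)/t_0$. Since $\int\rho_1=0$, we have
$\tilde\rho_2(z)=z\tilde\rho_1(z)/t_0$. Consider
$\tilde\rho_1(z)\,(z^2/t_0^2-1)^{1/2}$, with the branch of the root that is
holomorphic off $[-t_0,t_0]$ and asymptotic to $z/t_0$. This function vanishes
at infinity, is real on the real axis outside the cut, and has H\"older
continuous boundary values. By Cauchy's formula it equals $\tilde\rho_3$ for
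\[
\rho_3(t):=\pi^{-1}(1-t^2/t_0^2)_+^{1/2}\,\re\tilde\rho_1(t+\ii0).
\]
The three functions $\rho_i$ are bounded uniformly in $M$, and
$\tilde\rho_1^2-\tilde\rho_2^2+\tilde\rho_3^2=0$. Hence
$X_*:=X_{\rho_1}-X_{\rho_2}+X_{\rho_3}$ annihilates $e_0$ by \eqref{vac}. We
set
\[
F_i:=F_{\rho_i},\qquad X:=\ii|e_1\rangle\langle e_0|+Nq^{-2}X_* .
\]
The relations $se_0=e_1$ and $se_1=e_0+\sqrt2e_2$ give \eqref{comm}.

Finally, write $(F_1\phi)_0=\langle f,\phi\rangle$. The function $f$ is even and
supported where $|s|\lesssim\sqrt M$. There
$0\le s^2-t^2\le s^4/(2N)\lesssim1$. Since $\gamma''=\sqrt2e_2\gamma$, it
follows that $|f-e_2|\lesssim N^{-1}\langle s\rangle^6$ on all of $\R$. This
proves the first inequality in \eqref{F12}. Next,
$(F_2\phi)_l=\langle(t/t_0)(s/2M)^lf,\phi\rangle$. For $l=0$ the function in
the first entry is odd and has norm $O(M^{-1})$. For $l\ge1$ it has norm
$O(2^{-l}N^{-1})$. This proves the second inequality.
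\end{proof}

\subsection{A local representation of the potential}\label{local}

Let $g_1$ be a fundamental solution of $(-\Delta)^{n_0}$, smoothly cut off
outside a neighbourhood of the origin. Then
$(-\Delta)^{n_0}g_1+g_2$ is the Dirac measure for some
$g_2\in C_0^\infty(\R^d)$, and
$|\hat g_1(p)|+|\hat g_2(p)|\lesssim\langle p\rangle^{-2n_0}$. For a
three-component function or distribution $\xi$ put
\[
Z(\xi):=q^{-3}(g_1*\xi_1+g_2*\xi_2).
\]
Every $W\in C_0^\infty(\Gamma_k^+)$ has a local preimage,
\begin{equation}\label{preimage}
W=Z\bigl(h_k(W)\bigr),\qquad
h_k(W):=q^3\bigl((-\Delta)^{n_0}W,\;W,\;\one_{\Gamma_k}\bigr).
\end{equation}
The third component only serves to keep norms away from zero. Let $[\,\cdot\,]_k$
be a fixed multiple of the norm of $\mathrm{H}^d(\Gamma_k^+)$ which dominates the
supremum norm on $\Gamma_k^+$. If $\xi$ is white noise, then $q^3[Z(\xi)]_k$ has
a Gaussian tail which does not depend on $q$.

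Fix a power $m\ge q$ of $q$ so large that the probability of failure in
Lemma~\ref{sensor} is at most $\e^{-N^2}$.

\begin{lemma}\label{split}
For large $q$ one can realize $V=u*\zeta+Z(\xi)+V_{\mathrm{r}}$. Here $\zeta$
and $\xi$ are white noises, $u\in C_0^\infty(\R^d)$ has a support of
polynomial diameter, and $V_{\mathrm{r}}$ is a continuous homogeneous Gaussian
field. The three fields are independent, and
$\Prob[\sup_{\Gamma_k^+}|V_{\mathrm{r}}|>1/(4m)]\le\e^{-N^2}$.
\end{lemma}

\begin{proof}
Let $S_q$ be $S$ minus the spectral density of $Z(\xi)$. For large $q$ one has
$S/2\le S_q\le S$, and $S_q$ is bounded and H\"older continuous with exponent
$a$, uniformly in $q$. For small $\delta$ the function
$b:=(S_q^{1/2}-\delta\langle p\rangle)_+$ is supported in a ball of radius
$p_0\asymp1/\delta$. Take an even real $\varphi\in C_0^\infty(\R^d)$ with
$\varphi(0)=1$ and $\hat\varphi\ge0$. Let $u$ be the inverse Fourier transform
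of $b$, multiplied by $\varphi(\cdot/\ell)$. Then $\hat u\ge0$ and
$|\hat u-b|\lesssim\ell^{-a/2}$ everywhere, while
$\hat u(p)\lesssim(\ell|p|)^{-n_0}$ for $|p|\ge2p_0$. For $|p|\le2p_0$ the lower
bound in \eqref{R} gives $S_q^{1/2}-b\gtrsim\delta^{n_0}$. So if $\ell$ is a
suitable power of $1/\delta$, then
\[
0\le S_q-\hat u^2\lesssim\min\{S,\delta\langle p\rangle\}.
\]
Let $V_{\mathrm{r}}$ have the spectral density $S_q-\hat u^2$. By \eqref{R},
its integral against $\langle p\rangle^{a/2}$ is $O(\delta^c)$. The claim
follows from \eqref{tail} if $\delta$ is a suitable negative power of $q$.
\end{proof}

Let $V^\flat$ be obtained from $V$ by truncating the values of
$V_{\mathrm{r}}$ at $\pm1/(4m)$.

We next select sensors in a measurable way. For $\mu\in\{q,m\}$ choose a
countable, uniformly dense subset $\{v_i\}$ of the potentials which have a
$\mu$-sensor at $k$, and one such sensor for each $v_i$. Call $v$
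\emph{$\mu$-admissible} at $k$ if $\|v-v_i\|_\infty<1/(2\mu)$ for some $i$. Its
\emph{selected sensor} $W$ is that of the first such $v_i$. Then
$\Xi_k=\eps_jW$ satisfies
\begin{equation}\label{robust}
\int\dd x\,\Xi_k|\psi|^2\ge\|\psi\|^2_{\Gamma_k}
-2\kappa\|\psi\|^2_{\Gamma_k^+}-2\mu\|(H_0+v'-E_j)\psi\|^2_{\Gamma_k^+}
\end{equation}
for every $v'$ with $\|v'-v\|_\infty\le1/(2\mu)$.

Sensors are merely measurable functions of the field, so the direction of the
complex shift should not depend on the variables which are shifted. For this
reason we introduce an independent copy $\xi'$ of $\xi$ and put
\[
\tau:=(8mN^2)^{-1},\qquad\tilde\xi:=\xi+\tau\xi',\qquad
\check\xi:=\xi-\xi'/\tau .
\]
The noises $\zeta$, $\tilde\xi$ and $\check\xi$ are independent. Let
$W_k^\circ$ be the selected $q$-sensor of $u*\zeta$ at $k$, or zero if
$u*\zeta$ is not $q$-admissible there. Define $W_k$, a function of
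$(\zeta,\tilde\xi)$, as follows.
\begin{itemize}
\item If $u*\zeta$ is $q$-admissible at $k$ and $|Z(\tilde\xi)|\le1/(8q)$ on
$\Gamma_k^+$, then $W_k:=W_k^\circ$.
\item Otherwise, if $u*\zeta+Z(\tilde\xi)$ is $m$-admissible at $k$, then $W_k$
is its selected $m$-sensor.
\item In the remaining case $W_k:=0$, and $k$ is called \emph{defective}.
\end{itemize}
If $[Z(\xi')]_k\le N^2$, then $V^\flat$ differs from $u*\zeta+Z(\tilde\xi)$ by
at most $3/(8m)$ on $\Gamma_k^+$. By Lemmas~\ref{sensor} and~\ref{split}, $k$ is
therefore defective with probability $O(\e^{-N^2})$. Put
\[
\beta_k:=\frac{\cosh[Z(\xi')]_k}{\cosh[Z(\xi')]_k+\cosh N^2},\qquad
\Upsilon_k:=4m\bigl(\one_{\{k\text{ defective}\}}+\beta_k\bigr)
\one_{\Gamma_k^+}.
\]
Then $\E[\beta_k]\lesssim\e^{-N^2}$. If $k$ is defective or $[Z(\xi')]_k>N^2$,
then $\Upsilon_k\ge1+|W_k|$ on $\Gamma_k^+$. Consequently, \emph{for every
realization, $\Xi_k=\eps_jW_k+\Upsilon_k$ satisfies \eqref{robust} with
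$v'=V^\flat$ and $\mu=m$.}

The cubes are grouped into blocks by slowly varying weights. For $y\in L\Z^d$
let
\[
\chi_y(x):=\e^{-\langle(x-y)/L\rangle},\qquad
a_y(x):=\chi_y(x)\,\vartheta(|x-y|/R).
\]
Both $\sum_y\chi_y$ and $\sum_y\chi_y^{1/2}$ are comparable to $1$. For a family
$(\Xi_k)$ and a weight $a$ we write $\Xi[a]:=\sum_ka(k)\Xi_k$. Suppose that
$0\le a\le\chi_y$, that $|\nabla a|\lesssim\chi_y/L$, and that \eqref{robust}
holds whenever $a(k)\ne0$. Summation over $k$ gives
\begin{equation}\label{weighted}
\int\dd x\,\Xi[a]\,|\psi|^2\ge
\int\dd x\Bigl(\frac34a-\frac CL\chi_y\Bigr)|\psi|^2
-C\mu\int\dd x\,\chi_y\,|(H_0+v'-E_j)\psi|^2 .
\end{equation}
For $a=a_y$ the bracket is at least
$\frac12\chi_y-\e^{-N^2/4}\chi_y^{1/2}$. Finally, we set
\[
W:=\sum_yW[a_y],\qquad\Upsilon:=\sum_y\Upsilon[a_y],\qquad
h^y:=\sum_ka_y(k)\,h_k(W_k),\qquad h:=\sum_yh^y .
\]
These functions are polynomially bounded, and $Z(h)=W$. For a small $\theta>0$,
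our approximation of $\cF$ is
\[
\cF^\flat(z):=\E\bigl[G_1^\flat(z_1)B_1\cdots B_{n-1}G_n^\flat(z_n)\bigr],\qquad
G_j^\flat(z):=(H_0+V^\flat-\ii\eps_j\theta\Upsilon-z)^{-1}.
\]
It is holomorphic for $\eps_j\im z_j>0$, because $\Upsilon\ge0$.

\subsection{The complex deformation}

In this subsection and the next we fix a realization of $V_{\mathrm{r}}$. All
estimates are uniform in it. Let $\mathfrak{F}$ be the $\mathrm{L}^2$-space of
$(\zeta,\xi,\xi')$, and let $\bH:=H_0+V^\flat$ act on
$\mathrm{L}^2(\R^d)\otimes\mathfrak{F}$. The expectation over the three noises
is the partial matrix element $\langle1,\cdot\,1\rangle_{\mathfrak{F}}$ in the
constant function $1$.

The space $\mathfrak{F}$ is a tensor product over the cubes $\Gamma_k$. An
operator on $\mathfrak{F}$ is \emph{local near $x$} if it acts only on the
factors within polynomial distance of $x$. It is \emph{tame} if it preserves the
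domain of every $V^\flat(x)$, and if its norm and the norms of its commutators
with all $V^\flat(x)$ are at most $\e^{CN}$. A tame operator $T$ preserves
$\dom\bH$, and $[\bH,T]=[V^\flat,T]$. This holds because the products of
functions in $C_0^\infty(\R^d)$ with bounded random variables span a core for
$\bH$.

\begin{lemma}\label{deform}
For $y\in L\Z^d$ let $X_y$ be tame and local near $y$, uniformly in $y$, and
suppose that
\begin{equation}\label{vacuum}
X_y1=\ii\,\check\xi(h^y),\qquad X_y^*1=0 .
\end{equation}
If $\theta\le\e^{-C_1N}$ with a sufficiently large $C_1$, then there are bounded
operators
\begin{equation}\label{K}
\bK_j=-\ii W-\ii\eps_j\Upsilon+\sum_y[V^\flat,X_y]+O(\theta\e^{CN}),
\end{equation}
with $C$ independent of $\theta$, such that for $|\im z_j|\ge1$
\begin{multline}\label{identity}
\bigl\langle1,G_1^\flat(z_1)B_1\cdots B_{n-1}G_n^\flat(z_n)1
\bigr\rangle_{\mathfrak{F}}\\
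=\bigl\langle1,(\bH+\theta\bK_1-z_1)^{-1}B_1\cdots
B_{n-1}(\bH+\theta\bK_n-z_n)^{-1}1\bigr\rangle_{\mathfrak{F}} .
\end{multline}
\end{lemma}

\begin{proof}
At first we keep only finitely many $y$ in the sums defining $h$ and $W$, and in
the products below. The function $\Upsilon$ is left as it is.

\emph{The shift.} The translation $(\xi,\xi')\mapsto(\xi+th,\xi'-th/\tau)$ fixes
$\tilde\xi$. Hence it fixes $h$ and the set of defective cubes. It adds $tW$ to
$V^\flat$. If $f$ and $f'$ are real and $[f']_k\le1$, then the square roots of
the bilinear extension of $[\,\cdot\,]_k^2$ at $f+\ii f'$ have imaginary parts
in $[-1,1]$. There $\cosh$ has a positive real part. So $\beta_k$ is holomorphic
in $t$ and bounded by $1$ in a strip $|\im t|\le q^{-C}$. We condition on
$(\zeta,\tilde\xi)$ and apply Cauchy's theorem in the single Gaussian variable
$\check\xi(h)$. It shows that the left-hand side of \eqref{identity} does not
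change if we take $t=-\ii\theta$ and insert the weight $\prod_kw_k$, where
\[
w_k:=\exp\Bigl(\ii\theta\,\check\xi(h\one_{\Gamma_k})
+\tfrac12\theta^2(1+\tau^{-2})\|h\|_{\Gamma_k}^2\Bigr).
\]
By Cauchy's estimate for $\beta_k$, the $j$-th potential is now
\begin{equation}\label{shifted}
V^\flat(x)-\ii\theta W(x)-\ii\eps_j\theta\Upsilon(x)+O(\theta^2q^C).
\end{equation}
Each of the four terms is local near $x$.

\emph{Removal of the weight.} Let $\E_k$ integrate over the restriction of
$\check\xi$ to $\Gamma_k$. Since $\E_kw_k=1$, the commuting operators
$S_k:=1+(w_k-1)\E_k$ obey $S_k^*1=1$ and $\prod_kS_k1=\prod_kw_k$. One has
\[
S_k=1+\ii\theta\,\check\xi(h\one_{\Gamma_k})\E_k+O(\theta^2q^C).
\]
The remainder obeys the same bound after commutation with $V^\flat(x)$, because
$V^\flat(x)$ is affine in $\check\xi$. The operators
\[
Y_y:=\ii\sum_k\check\xi(h^y\one_{\Gamma_k})\E_k
\]
are tame and local, and they satisfy \eqref{vacuum}. Hence
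$T_y:=1+\theta(X_y-Y_y)$ obeys $T_y1=T_y^*1=1$. Let
$\mathbf{S}:=\prod_kS_k\prod_yT_y$, in any fixed order of the $T_y$. Then
$\mathbf{S}1=\prod_kw_k$ and $\mathbf{S}^*1=1$. So the expectation of a bounded
random operator $O$ with the weight $\prod_kw_k$ equals
$\langle1,\mathbf{S}^{-1}O\mathbf{S}1\rangle_{\mathfrak{F}}$. The operator
$\mathbf{S}$ commutes with $H_0$ and with the $B_j$. This proves
\eqref{identity} if we define $V^\flat(x)+\theta\bK_j(x)$ as the conjugate of
\eqref{shifted} by $\mathbf{S}$.

\emph{Expansion.} We sort the indices $k$ and $y$ into residue classes modulo a
sublattice of polynomial spacing. In this way we arrange $\mathbf{S}$ as a
product of polynomially many layers, each of which consists of operators acting
on disjoint sets of tensor factors. Conjugation by one layer enlarges the region
on which an operator acts by a polynomial distance. Thus only polynomially many
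factors of $\mathbf{S}$ take part in the conjugation of \eqref{shifted}. Each
such factor $T$ changes $V^\flat(x)$ by
\[
T^{-1}[V^\flat(x),T]=[V^\flat(x),T]+O(\theta^2\e^{CN}),
\]
and it changes any term of norm $O(\theta\e^{CN})$ by $O(\theta^2\e^{CN})$. In
the sum of the first-order terms the operators $Y_y$ cancel. This gives
\eqref{K}, uniformly in $x$ and in the finite set of $y$.

When this set increases to $L\Z^d$, the operators $\bK_j(x)$ stay uniformly
bounded and become constant for each $x$. So $\bK_j$ and the resolvents
converge strongly, and \eqref{identity} persists.
\end{proof}

\subsection{Dissipativity of the deformed operators}

The freedom left by \eqref{vacuum} is used in the following key estimate.

\begin{lemma}\label{mourre}
For large $q$ the operators $X_y$ in Lemma~\ref{deform} can be chosen, and
$C_1$ can be enlarged, so that
\[
-\eps_j\im\langle\psi,\bK_j\psi\rangle\ge N^{-1}\|\psi\|^2
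-\e^{CN}\|(\bH-E_j)\psi\|^2
\]
for all $j$ and all $\psi\in\dom\bH$, with $C$ independent of $\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1. The collective variable of a block.}
Fix $y$ and put
\[
W^\circ:=W^\circ[a_y],\qquad h^\circ:=\sum_ka_y(k)\,h_k(W_k^\circ),\qquad
\sigma:=1/\|h^\circ\| .
\]
These objects depend only on $\zeta$. From \eqref{preimage} and
$\sum_ka_y(k)^2\asymp M^2$ we get
\begin{equation}\label{sigma}
q^{-4}\lesssim\sigma M\lesssim q^{-3},\qquad|W^\circ|\lesssim q\chi_y .
\end{equation}
Let $s:=\sigma\xi(h^\circ)$ and $\xi^\perp:=\xi-s\sigma h^\circ$. Then $s$ is a
standard Gaussian variable which is independent of $(\zeta,\xi^\perp,\xi')$. So
$\mathrm{L}^2(\gamma)$ is a tensor factor of $\mathfrak{F}$, and we let the
operators of Lemma~\ref{oned} act on it. Moreover,
\begin{equation}\label{Hperp}
\bH=\bH^\perp+s\,\sigma W^\circ ,
\end{equation}
where $\bH^\perp$ does not depend on $s$.

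Let $\cG$ be the event that, for all $k$ with $|k-y|\le R$,
\[
u*\zeta\text{ is $q$-admissible at }k,\qquad
\sup_{\Gamma_k^+}|Z(\xi^\perp)|\le q^{-2},\qquad[Z(\xi')]_k\le1 .
\]
It is independent of $s$. Let $\cT:=\cG\cap\{|s|\le M\}$. The complement of $\cT$
has negligible probability. This follows from Lemma~\ref{sensor} with $q$ in
place of $m$, Lemma~\ref{split}, the Gaussian tail of $q^3[Z(\xi)]_k$ and
\eqref{sigma}. On $\cT$ one has $|Z(\tilde\xi)|\lesssim q^{-2}$ on all the cubes
concerned. So on $\cT$ we have $W_k=W_k^\circ$ and
$\Upsilon_k\lesssim m\e^{-N^2}$ for these $k$, and $\eps_jW_k^\circ$ satisfies
\eqref{robust} for $\bH$ with $\mu=q$. On $\cG$ it satisfies \eqref{robust} for
$\bH^\perp$ with $\mu=q$.

\emph{Step 2. The choice of $X_y$.}
The random variable
\[
r_y:=\ii\check\xi(h^y)-\ii\one_\cG\,\xi(h^\circ)+\ii\tau^{-1}\xi'(h^\circ)
\]
vanishes on $\cT$. Each of its three terms is conditionally a centred Gaussian
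variable with polynomial variance. So $\E[r_y]=0$, and $\E[|r_y|^4]$ is
negligible. Take a ball around $y$ of polynomial radius which contains all
noise variables on which these terms depend. Let $\E'$ integrate over $\xi'$ in
this ball, and let $\E''$ integrate over all three noises in it. We define
\[
X_y:=\sigma^{-1}\one_\cG X-\ii\tau^{-1}\xi'(h^\circ)\,\E'+r_y\,\E'' .
\]
This operator is tame and local, does not depend on $j$, and satisfies
\eqref{vacuum}. The commutator of $V^\flat(x)$ with its first term is
$\one_\cG W^\circ(x)[s,X]$. The second term commutes with $V^\flat(x)$. The
commutator with the third term has norm at most $C\,\E[|r_y|^4]^{1/4}$, and it
vanishes unless $|x-y|$ is polynomial.

From now on we drop the index $j$, so that $E$ denotes a single energy and
$\eps$ a single sign. If $C_1$ is large, \eqref{K} shows that $-\eps\im\bK$
differs by an operator of negligible norm from $\sum_y\mathbf{D}_y$, where
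\[
\mathbf{D}_y:=\Xi+\eps\one_\cG W^\circ\,\ii[s,\re X],\qquad
\Xi:=\eps W[a_y]+\Upsilon[a_y].
\]

\emph{Step 3. A lower bound for $\mathbf{D}_y$.}
Let $f:=(\bH-E)\psi$ and $\|\phi\|_y:=\|\chi_y^{1/2}\phi\|$. We write $\Err$ for
any term which is bounded by $\e^{CN}\|f\|_y^2$ plus a negligible multiple of
$\|\chi_y^{1/4}\psi\|^2$. Put $J:=\one_\cG(F_0-1)$ and $F^y:=1+J$. We insert
\eqref{comm} into $\mathbf{D}_y$ and estimate the terms in turn. All functions
to which we apply \eqref{weighted} are locally in $\mathrm{H}^2$ by elliptic
regularity.

The ranges of $J$ and $[s,J]$ consist of functions which vanish off $\cG$ and
are polynomials of degree at most $2$ in $s$. Hence $\one_{\cT^c}J$ and
$\one_{\cT^c}[s,J]$ have negligible norms. The function
$(\Xi-\eps W^\circ)/\chi_y$ is polynomial everywhere and negligible on $\cT$.
Since $W^\circ$ commutes with $J$, it follows that
\[
\bigl\langle\psi,\bigl(\Xi+\eps\one_\cG W^\circ(F_0^2-1)\bigr)\psi\bigr\rangle
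\ge\langle F^y\psi,\Xi F^y\psi\rangle-\Err .
\]
By \eqref{Hperp}, $(\bH-E)F^y\psi=F^yf+\sigma W^\circ[s,J]\psi$. We apply
\eqref{weighted} to each realization, with $\mu=q$ on $\cT$ and $\mu=m$ off
$\cT$. Since $q\cdot q^2\sigma^2\lesssim N^{-1}$ by \eqref{sigma}, the result is
\begin{equation}\label{term0}
\langle F^y\psi,\Xi F^y\psi\rangle\ge\tfrac12\|F^y\psi\|_y^2
-CN^{-1}\|\psi\|_y^2-\Err .
\end{equation}

Next let $\Phi_i:=\one_\cG F_i\psi$ for $i=1,2,3$. Then
$(\bH^\perp-E)\Phi_i=\one_\cG F_if-\sigma W^\circ\one_\cG F_i(s\psi)$. By
\eqref{shift} and \eqref{sigma}, the last term is pointwise in $x$ at most
$Cq^{-2}$ times $\Phi_i$ in norm. So \eqref{weighted} for $\bH^\perp$ with
$\mu=q$, applied to each component of $\Phi_i$, gives
\begin{equation}\label{term13}
\eps\langle\Phi_i,W^\circ\Phi_i\rangle\ge\tfrac14\|\Phi_i\|_y^2-\Err .
\end{equation}
We use this for $i=1$ and $i=3$.

For the two remaining terms the bound $|W^\circ|\lesssim q\chi_y$ suffices.
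Write $\psi_l:=\one_\cG\langle e_l,\psi\rangle_{\mathrm{L}^2(\gamma)}$, and
similarly $f_l$. By \eqref{F12},
\begin{align*}
\frac N{q^2}\bigl|\langle\Phi_2,W^\circ\Phi_2\rangle\bigr|
&\lesssim\frac1q\|F^y\psi\|_y^2+\frac1N\|\psi\|_y^2,\\
\sqrt2\,\bigl|\langle\psi_0,W^\circ\psi_2\rangle\bigr|
&\le Cq\|\psi\|_y\Bigl(\|\Phi_1\|_y+\frac1N\|\psi\|_y\Bigr)
\le\frac N{4q^2}\|\Phi_1\|_y^2+\frac{Cq^4}N\|\psi\|_y^2 .
\end{align*}
Together with \eqref{term0} and \eqref{term13} this proves
\begin{equation}\label{Dy}
\langle\psi,\mathbf{D}_y\psi\rangle\ge\tfrac14\|F^y\psi\|_y^2
-Cq^4N^{-1}\|\psi\|_y^2-\Err .
\end{equation}

\emph{Step 4. An approximate eigenfunction must depend on $s$.}
Equation \eqref{Hperp} gives
\begin{equation}\label{hermite}
(\bH^\perp-E)\psi_0=f_0-\sigma W^\circ\psi_1,\qquad
(\bH^\perp-E)\psi_1=f_1-\sigma W^\circ(\psi_0+\sqrt2\psi_2).
\end{equation}
Let $\varphi(x):=\vartheta(|x-y|/(\sqrt dL))$. It equals $1$ on $\Lambda_L(y)$,
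and $\chi_y\asymp1$ on its support. The function $\varphi W^\circ$ differs from
$\sum_k\varphi(k)\chi_y(k)W_k^\circ$ by $O(q\chi_y/L)$. Therefore
\eqref{weighted} with $a=\varphi\chi_y$ and the first equation in
\eqref{hermite} imply
\[
c\,\|\one_{\Lambda_L(y)}\psi_0\|^2\le
\eps\langle\varphi\psi_0,W^\circ\psi_0\rangle+q^{-1}\|\psi\|_y^2+\Err .
\]
We pair the second equation in \eqref{hermite} with $\sigma^{-1}\varphi\psi_0$
and use the first one. This yields
\begin{align*}
\langle\varphi\psi_0,W^\circ\psi_0\rangle
={}&\langle\sigma^{-1}\varphi\psi_0,f_1\rangle
-\langle\sigma^{-1}\varphi f_0,\psi_1\rangle
-\langle\sigma^{-1}[H_0,\varphi]\psi_0,\psi_1\rangle\\
&+\langle\varphi\psi_1,W^\circ\psi_1\rangle
-\sqrt2\langle\varphi\psi_0,W^\circ\psi_2\rangle .
\end{align*}
On $\cG$ the potential of $\bH^\perp$ is bounded by $2q$ near $\supp\varphi$. So
Caccioppoli's inequality gives
$\|[H_0,\varphi]\psi_0\|\lesssim L^{-1}(q\|\psi\|_y+\|f\|_y)$. By
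\eqref{parameters} and \eqref{sigma}, both $q/(\sigma L)$ and $q$ are
$O(Mq^{-3})$. Furthermore, $\psi_1$, $\psi_2$ and $\psi-\psi_0e_0$ are pointwise
in $x$ no larger in norm than $F^y\psi$. Altogether,
\[
\|\one_{\Lambda_L(y)}\psi\|^2\lesssim q^{-1}\|\psi\|_y^2
+Mq^{-3}\|\psi\|_y\|F^y\psi\|_y+\Err .
\]
We sum over $y$ and apply the Cauchy--Schwarz inequality. For large $q$ we
obtain
\begin{equation}\label{gain}
\sum_y\|F^y\psi\|_y^2\ge cq^6N^{-1}\|\psi\|^2-\e^{CN}\|f\|^2 .
\end{equation}
The gain $cq^6N^{-1}$ in \eqref{gain} exceeds the loss $Cq^4N^{-1}$ in
\eqref{Dy} and all negligible terms. Summing \eqref{Dy} over $y$ completes the
proof.
\end{proof}

\subsection{Conclusion of the proof}

We may assume $\tn{B_j}\le1$ for all $j$.

\begin{lemma}\label{holo}
Let $\theta=\e^{-C_1N}$ with a sufficiently large $C_1$. Then $\cF^\flat$ extends
holomorphically to the polydisc $\max_j|z_j-E_j|<\theta/(4N)$, and its norm is
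at most $(4N/\theta)^n$ there.
\end{lemma}

\begin{proof}
Let $b=\e^{CN}$ bound both $\|\bK_j\|$ and the constant in Lemma~\ref{mourre}.
Let $z=E_j+\ii\eps_j\eta$ with $\eta\ge0$, let $\psi\in\dom\bH$ be a unit
vector, and put $\phi:=(\bH+\theta\bK_j-z)\psi$. Then
\[
\|\phi\|\ge-\eps_j\im\langle\psi,\phi\rangle
=\eta-\theta\eps_j\im\langle\psi,\bK_j\psi\rangle .
\]
Suppose $\|\phi\|\le\theta b$. Then $\eta\le2\theta b$ and
$\|(\bH-E_j)\psi\|\le4\theta b$, so Lemma~\ref{mourre} gives
$\|\phi\|\ge\theta(N^{-1}-16\theta^2b^3)$. If $C_1$ is large, we conclude that
$\|\phi\|\ge\theta/(2N)$ in all cases.

The operator $\bH+\theta\bK_j-z$ is invertible for large $\eta$. By this uniform
lower bound it stays invertible along the whole half-line. Its inverse has norm
at most $4N/\theta$ within distance $\theta/(4N)$ of the half-line. So the
right-hand side of \eqref{identity} provides the continuation for each
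realization of $V_{\mathrm{r}}$. It remains to average over $V_{\mathrm{r}}$.
\end{proof}

\begin{lemma}\label{approx}
If $|z_j-E_j|\le1$ and $\eps_j\im z_j\ge\eta>0$ for all $j$, then
$\|\cF(z)-\cF^\flat(z)\|\lesssim\eta^{-C}\e^{-cN^2}$.
\end{lemma}

\begin{proof}
We first prove an estimate of Combes--Thomas type. For every $p<\infty$,
\begin{equation}\label{CT}
\E\bigl[\|\one_{\Gamma_k}G(z_j)\one_{\Gamma_l}\|^p\bigr]^{1/p}
\le C_p\,\eta^{-2d-3}\langle k-l\rangle^{-d-1}.
\end{equation}
We may take $l=0$. The random variable $K:=1+\sup_x|V(x)|/\langle x\rangle$ has
moments of all orders by \eqref{tail}. Let $\psi=G(z_j)\phi$, where $\phi$ is a
unit vector with support in $\Gamma_0$. Let
$w:=\exp\min\{b\langle x\rangle^{1/2},t\}$ with $0<b\le1$ and $t>0$. Since $w$
is constant outside a compact set, we can integrate by parts in
$\im\langle w^2\psi,(H-z_j)\psi\rangle$ and get
\[
\eta\|w\psi\|^2\lesssim\|w\psi\|
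\bigl(1+b\,\|w\langle x\rangle^{-1/2}D\psi\|\bigr).
\]
Caccioppoli's inequality on each cube bounds the last norm by
$CK^{1/2}(\|w\psi\|+1)$. With $b=c\eta K^{-1/2}$ we find
$\|w\psi\|\lesssim1/\eta$. Letting $t\to\infty$ gives
$\|\psi\|_{\Gamma_k}\lesssim\eta^{-1}\exp(-c\eta(\langle k\rangle/K)^{1/2})$, and
\eqref{CT} follows.

For a random vector $\Phi$ put
$\|\Phi\|_{(p)}^2:=\sum_k\E[\|\Phi\|_{\Gamma_k}^p]^{2/p}$. The inequalities of
Minkowski and H\"older, together with \eqref{CT}, give
\[
\|B_j\Phi\|_{(p)}\le\|\Phi\|_{(p)},\qquad
\|G(z_j)\Phi\|_{(p)}\le C_p\,\eta^{-2d-3}\|\Phi\|_{(2p)} .
\]
Let $\Delta_j:=V^\flat-V-\ii\eps_j\theta\Upsilon$. The probability estimates in
Subsection~\ref{local} imply
$\E[\sup_{\Gamma_k}|\Delta_j|^4]\lesssim\e^{-cN^2}$, and hence
$\|\Delta_j\Phi\|_{(2)}\lesssim\e^{-cN^2}\|\Phi\|_{(4)}$. For a non-random
vector $\phi$, the resolvent identity expresses $(\cF-\cF^\flat)\phi$ as the sum
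over $j$ of
\[
\E\bigl[G_1^\flat(z_1)B_1\cdots G_j^\flat(z_j)\,\Delta_j\,
G(z_j)B_j\cdots G(z_n)\phi\bigr].
\]
We use $\|G_i^\flat(z_i)\|\le1/\eta$ to the left of $\Delta_j$ and the preceding
bounds for the rest. Since $\|\phi\|_{(p)}=\|\phi\|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a small $\eta>0$, choose $q$ so that $N=|\log\eta|^{2/3}$. Then $\e^{CN}$
grows more slowly than every power of $1/\eta$, and $\e^{-cN^2}$ decays faster
than every power of $\eta$. Let $\partial^l$ be any derivative of order $l$. We
apply Cauchy's estimates at the point $E+\ii\eta\eps$. For $\cF^\flat$ we use
Lemma~\ref{holo} and the radius $\theta/(8N)$. For $\cF-\cF^\flat$ we use
Lemma~\ref{approx} and the radius $\eta/2$. This gives
\[
\|\partial^l\cF(E+\ii\eta\eps)\|\le
C_l\bigl(\e^{C(l+1)N}+\eta^{-C-l}\e^{-cN^2}\bigr)\le C_l'\,\eta^{-1/2},
\]
uniformly in $E\in\cK$. The derivative of $\partial^l\cF(E+\ii\eta\eps)$ with
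respect to $\eta$ is a linear combination of derivatives of order $l+1$. It is
therefore integrable at $\eta=0$, uniformly on $\cK$ and in the operators $B_j$.
Both assertions follow.
\end{proof}

\section{Proofs of Corollary \ref{kernels} and Corollary \ref{conductivity}}
\label{corproof}

Let $\mathcal{O}\subseteq\R^n$ be the set of pairwise distinct energies. If $\mu$
is a finite complex measure on $\R^n$ with Cauchy transform
$\tilde\mu(z):=\int\mu(\dd E)\prod_j(E_j-z_j)^{-1}$, then its Poisson integral is
\[
(2\pi\ii)^{-n}\sum_\eps\eps_1\cdots\eps_n\,\tilde\mu(E+\ii\eta\eps).
\]
Suppose that $\tilde\mu$ is obtained by applying a bounded linear functional to
$\cF$. Then Theorem~\ref{main} shows that $\mu$ has a smooth density on
$\mathcal{O}$, and it bounds the derivatives of this density. Point evaluations
and the velocity are unbounded, so we regularize them with $\e^{-tH_0}$. The
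next lemma removes the regularization.

\begin{lemma}\label{interpolation}
Let $\mu$ be a locally finite complex measure on $\mathcal{O}$, and let
$\mu_t\in C^\infty(\mathcal{O})$ for $0<t\le1$. Suppose that, on each compact
subset, the total variation of $\mu-\mu_t$ is $O(t^{1/2})$ and the $C^l$-norm of
$\mu_t$ is $O(t^{-b})$ for every $l$, with $b$ independent of $l$. Then
$\mu\in C^\infty(\mathcal{O})$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(\mathcal{O})$. The Fourier transform of $\varphi\mu$
at $p$ is bounded by $C_l(t^{1/2}+t^{-b}\langle p\rangle^{-l})$. With
$t=\langle p\rangle^{-2l/(2b+1)}$ this is $O(\langle p\rangle^{-l/(2b+1)})$, and
$l$ is arbitrary.
\end{proof}

Fix a bounded interval $J$. By homogeneity and Proposition~\ref{blm},
\[
\|VP_J\|_\HS^2=\E\bigl[V(0)^2p_J(0,0)\bigr]<\infty .
\]
Since $H_0\pi_x=H\pi_x-V\pi_x$ in the sense of distributions, we have
$\pi_x\in\dom H_0$ almost surely and $\|H_0P_J\|_\HS<\infty$. Together with
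$\mathsf{v}^2\le2H_0$ this gives $\|\mathsf{v}P_J\|_\HS<\infty$ and
\begin{equation}\label{UV}
\|(1-\e^{-tH_0})P_J\|_\HS\lesssim t,\qquad
\|\mathsf{v}(1-\e^{-tH_0})P_J\|_\HS\lesssim t^{1/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{kernels}]
Let $\mu$ be the measure in the statement, and let $\phi_x:=\e^{-tH_0}(\cdot,x)$.
By the diamagnetic inequality, $\phi_x$ has $\mathrm{L}^1$-norm at most $1$ and
$\mathrm{L}^2$-norm $O(t^{-d/4})$. The finite measure
\[
\mu_t(I_1\times\dots\times I_n):=
\E\Bigl[\prod_j\langle\phi_{x_j},P_{I_j}\phi_{y_j}\rangle\Bigr]
\]
has the Cauchy transform $\langle\phi_{x_1},\cF(z)\phi_{y_n}\rangle$, where
$B_j=|\phi_{y_j}\rangle\langle\phi_{x_{j+1}}|$. So $\mu_t$ is smooth on
$\mathcal{O}$, and all its local $C^l$-norms are $O(t^{-nd/2})$.

On $J^n$, the measure $\mu_t$ arises from $\mu$ on replacing each $\pi_x$ by
$P_J\phi_x=\int\dd y\,\phi_x(y)\pi_y$. By Minkowski's inequality, all moments of
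$\|P_J\phi_x\|$ are bounded uniformly in $t$. By \eqref{HS} and \eqref{UV},
\[
\E\bigl[\|\pi_x-P_J\phi_x\|^2\bigr]=\|P_J(1-\e^{-tH_0})\|_\HS^2\lesssim t^2 .
\]
The measure $I\mapsto\langle\phi,P_I\phi'\rangle$ has total variation at most
$\|\phi\|\|\phi'\|$. H\"older's inequality therefore shows that $\mu-\mu_t$ has
total variation $O(t)$ on $J^n$. Now apply Lemma~\ref{interpolation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conductivity}]
Let $\mathsf{v}_t:=\mathsf{v}\,\e^{-tH_0}$. The explicit heat kernel for a
constant magnetic field gives
$|\mathsf{v}_t(x,y)|\lesssim t^{-(d+1)/2}\e^{-c|x-y|^2/t}$ for $t\le1$. Hence
$\tn{\mathsf{v}_t}$, $\|\mathsf{v}_t\|_\HS$ and $\|\e^{-tH_0}\|_\HS$ are all
bounded by a fixed power of $1/t$. Consider the finite measure
$\cM_t(I\times I'):=\|P_I\mathsf{v}_tP_{I'}\|_\HS^2$. Since $\mathsf{v}_t$ is not
random, its Cauchy transform is
\[
\bigl\langle\mathsf{v}_t,G(z_1)\mathsf{v}_tG(z_2)\bigr\rangle_\HS
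=\bigl\langle\mathsf{v}_{t/2},\cF(z)\,\e^{-tH_0/2}\bigr\rangle_\HS,
\]
where $n=2$ and $B_1=\mathsf{v}_t$. The operator $\cF(z)$ commutes with magnetic
translations. On the closed space of such operators, the right-hand side is a
linear functional of norm at most
$\|\mathsf{v}_{t/2}\|_\HS\|\e^{-tH_0/2}\|_\HS$. So $\cM_t$ is smooth off the
diagonal, with local $C^l$-norms $O(t^{-b})$ for some $b$ which does not depend
on $l$.

On $J\times J$, the measures $\cM$ and $\cM_t$ are the spectral measures of the
vectors $P_J\mathsf{v}P_J$ and $P_J\mathsf{v}_tP_J$ for one and the same
projection-valued measure. By \eqref{UV}, their difference has total variation
$O(t^{1/2})$. Lemma~\ref{interpolation} shows that $\cM$ has a smooth density
$\mathsf{m}$ off the diagonal.

If $I$ is a compact subset of $]0,\infty[$, then the integral defining
$\Sigma_{E_F}(I)$ extends over a bounded set at positive distance from the
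diagonal. A change of variables gives \eqref{kubo}, and the smoothness of
$\sigma_{\mathrm{ac}}$ follows from that of $\mathsf{m}$.
\end{proof}

\end{document}
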